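\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\eproof}{\hfill $\Box$ \par \vskip 10pt}
\newcommand{\R}{{\bf R}}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\Bi}{{\rm Bi}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\Op}{{\rm Op}_h}
\newcommand{\curl}{{\rm curl}\,}
\newcommand{\dv}{{\rm div}}
\newcommand{\D}{{\cal D}}
\newcommand{\Oh}{{\cal O}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{corol}[Theorem]{Corollary}

\begin{document}

\title{The extinction cross section of strictly convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} We prove three-term high-frequency asymptotics, with remainder $\Oh(k^{-4/3})$, for the electromagnetic extinction cross section of a smooth strictly convex dielectric body. They hold pointwise in the frequency $k$ for absorbing bodies, and after averaging over windows of logarithmic width for transparent ones. We also treat perfect conductors. This establishes the edge correction predicted by Jones in 1957 and extends the Nussenzveig--Wiscombe formula from the ball to all such bodies.

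\section{Introduction and statement of results}

Let $\Omega\subset\R^3$ be a bounded convex domain whose boundary $\Gamma$ is $C^\infty$ and has positive Gaussian curvature, and let $\omega,p\in\R^3$ be orthogonal unit vectors. A plane wave of direction $\omega$, polarization $p$ and frequency $\lambda$, falling on a dielectric which fills $\Omega$, produces the electric field $E$ determined by
$$\left\{
\begin{array}{l}
\curl\curl E=\lambda^2\varepsilon(x)E\quad\mbox{in}\quad\R^3,\\
E-pe^{i\lambda x\cdot\omega}\quad\mbox{is outgoing}.
\end{array}
\right.\eqno{(1.1)}$$
Here $\varepsilon=1$ outside $\overline\Omega$ and $\varepsilon|_{\overline\Omega}\in C^\infty(\overline\Omega)$. We suppose that the body is either absorbing,
$$\im\varepsilon>0\quad\mbox{on}\quad\overline\Omega,\eqno{(1.2)}$$
or transparent,
$$\varepsilon\ \mbox{is real and}\ \varepsilon>1\quad\mbox{on}\quad\overline\Omega.\eqno{(1.3)}$$
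The problem (1.1) has a unique solution for $\lambda>0$, and under (1.3) for all $\lambda\neq0$ with $\im\lambda\ge0$. We refer to \cite{CK} for the basic scattering theory. At infinity the scattered field is $|x|^{-1}e^{i\lambda|x|}(E_\infty(x/|x|)+o(1))$. The forward amplitude and the extinction cross section are
$$F(\lambda)=4\pi\,p\cdot E_\infty(\omega),\qquad \sigma(k)=k^{-1}\im F(k),\quad k>0.$$
By the optical theorem, $\sigma(k)$ is the scattered plus the absorbed power per unit incident flux. Its average over a window of width $\gamma>0$ is
$$\sigma_\gamma(k)=\frac1\pi\int_\R\frac{\gamma\,\sigma(|k'|)}{(k-k')^2+\gamma^2}\,dk'.$$

Denote by $\nu$ the exterior unit normal to $\Gamma$, and by $|\Theta|$ the area of the shadow $\Theta$, that is, of the projection of $\Omega$ on $\omega^\perp$. The curve $\Sigma=\{x\in\Gamma:\nu\cdot\omega=0\}$ projects diffeomorphically onto $\partial\Theta$. We equip $\Sigma$ with the arc length $dl$ of $\partial\Theta$, and we denote by $\kappa>0$ the normal curvature of $\Gamma$ in the direction $\omega$ at the points of $\Sigma$. In terms of the Airy functions and their derivatives, set
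$$c_j=2^{2/3}\int_0^\infty\frac{\Ai^{(j)}(s)\left(\Ai^{(j)}(s)+\sqrt3\,\Bi^{(j)}(s)\right)}{\Ai^{(j)}(s)^2+\Bi^{(j)}(s)^2}\,ds,\qquad j=0,1.$$
Numerically, $c_0\approx0.996$ and $c_1\approx-0.864$. Finally, with $\re\sqrt{\varepsilon-1}>0$, put
$$b=\frac{1+(\varepsilon-1)(p\cdot\nu)^2}{\sqrt{\varepsilon-1}}\quad\mbox{on}\quad\Sigma.$$
We prove the following two theorems. The remainders are uniform in $\omega$ and $p$.

\begin{Theorem} Under the condition (1.2) we have, as $k\to\infty$,
$$\sigma(k)=2|\Theta|+c_0k^{-2/3}\int_\Sigma\kappa^{-1/3}dl+2k^{-1}\,\im\int_\Sigma b\,dl+\Oh(k^{-4/3}).\eqno{(1.4)}$$
Under the condition (1.3) the third term vanishes, and there is $C_*>0$ such that (1.4) holds with $\sigma_\gamma(k)$ in place of $\sigma(k)$, uniformly for $C_*\log k\le\gamma\le k^{1/3}$.
\end{Theorem}

For a perfect conductor the equation in (1.1) is imposed only outside $\overline\Omega$, with $\nu\times E=0$ on $\Gamma$, and $\sigma$ is defined as before.

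\begin{Theorem} If $\Omega$ is a perfect conductor, then
$$\sigma(k)=2|\Theta|+k^{-2/3}\int_\Sigma\left(c_0|p\times\nu|^2+c_1(p\cdot\nu)^2\right)\kappa^{-1/3}dl+\Oh(k^{-4/3}).\eqno{(1.5)}$$
\end{Theorem}

\noindent
{\bf Remark 1.} For the unit ball with constant $\varepsilon$, (1.4) reads
$$\pi^{-1}\sigma(k)=2+2c_0k^{-2/3}+2k^{-1}\,\im\frac{\varepsilon+1}{\sqrt{\varepsilon-1}}+\Oh(k^{-4/3}).$$
These terms were extracted from the Mie series by Nussenzveig and Wiscombe \cite{NW}, and (1.5) for the ball goes back to Wu \cite{W}. In both of their expansions the next term is a non-zero multiple of $k^{-4/3}$, so the order of our remainder is optimal.

\medskip\noindent
{\bf Remark 2.} For general convex bodies the term of order $k^{-2/3}$, called the edge effect, was predicted by Jones \cite{J} on heuristic grounds; see also Rubinow and Keller \cite{RK}, who interpreted it as a shift of the shadow boundary. Formulas of this type are used in the optics of non-spherical particles (see \cite{FE}, and \cite{BYKM} for a discussion and a numerical approach). We know of no earlier proof for non-spherical dielectrics or conductors.

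\medskip\noindent
{\bf Remark 3.} The closest rigorous results concern scalar waves and impenetrable strictly convex obstacles. There the limit $2|\Theta|$ is due to Majda and Taylor \cite{MaT}, and the asymptotic expansion of the amplitude in and near the forward direction to Melrose \cite{M} and Melrose and Taylor \cite{MT}. In particular, the expansion in the case $\Pi=0$ of Theorem 4.1 below is not new for real frequencies. The Kirchhoff approximation for Maxwell's equations was studied by Yingst \cite{Y}.

\medskip\noindent
{\bf Remark 4.} The averaging in the transparent case cannot be dropped. For a ball, the ray through the centre adds to $\sigma$ an oscillating term of size $k^{-1}$ (see \cite{NW}). Averaging multiplies it by $e^{-c\gamma}$, so a width of order $\log k$ is needed in (1.4). Without convexity even the limit $2|\Theta|$ can fail for scalar waves \cite{LSV}.

\medskip
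Since $dl=\kappa\,\delta_0(\nu\cdot\omega)\,dS$, with $\delta_0$ the Dirac mass (see Section 4), we can integrate (1.4) in $\omega$ and $p$ and obtain a formula for randomly oriented particles.

\begin{corol} Assume (1.2) and let $\kappa_1,\kappa_2$ be the principal curvatures of $\Gamma$. The mean value of $\sigma(k)$ over all orthonormal pairs $(\omega,p)$ equals
$$\frac{|\Gamma|}2+\frac{c_0}{4\pi k^{2/3}}\int_\Gamma\int_0^{2\pi}(\kappa_1\cos^2\theta+\kappa_2\sin^2\theta)^{2/3}d\theta\,dS$$
$$+\frac1{4k}\,\im\int_\Gamma\frac{\varepsilon+1}{\sqrt{\varepsilon-1}}(\kappa_1+\kappa_2)\,dS+\Oh(k^{-4/3}).$$
\end{corol}

We prove Theorem 1.1 by comparing $E$ with the wave scattered by $\Omega$ under the Dirichlet condition on all three components. By reciprocity, the difference of the two forward amplitudes is a pairing on $\Gamma$ between a wave of direction $\omega$ and a wave of direction $-\omega$. Each of them is small in its own shadow, so only a $k^{-1/3}$ neighbourhood of $\Sigma$ contributes. To justify this we have to invert, in spaces with weights varying on the scale $k^{-1/3}$, the sum of the exterior Dirichlet-to-Neumann (DN) map and an operator coming from the interior. At the exterior glancing set the first is small and the second is elliptic. Vodev \cite{V} used the same mechanism to invert the difference of two interior DN maps.

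In Section 2 we obtain the required weighted estimate for the exterior DN map (Theorem 2.3) by the complex scaling of Harg\'e and Lebeau \cite{HL} and Sj\"ostrand and Zworski \cite{SZ}; see \cite{Sj} for a study of this map by the same scaling. Section 3 deals with Fock's boundary layer equation \cite{F}. In Section 4 we insert its solutions into a stationary formula for the forward amplitude, which gives Theorem 1.2. The transmission problem is reduced to the boundary in Section 5 and solved in Section 6. The Melrose--Taylor parametrix is not needed.

\section{The exterior Dirichlet-to-Neumann map}

Unless otherwise stated, $\lambda=k+i\gamma$ with $k\gg1$ and either $\gamma=0$ or $\gamma=C_*\log k$. The constant $C_*$ will be chosen in Section 5. Put
$$h=k^{-1},\qquad\delta=h^{1/3},\qquad z=h\lambda=1+o(\delta^2),\qquad\vartheta=e^{i\pi/3}.$$
The dot product is bilinear. We write $\D_t=-ih\partial_t$, $\D_\nu=-ih\partial_\nu$, $\D=-ih\nabla_\Gamma$, $R=-h^2\Delta_\Gamma$ and $\|f\|_s=\|(1+R)^{s/2}f\|_{L^2(\Gamma)}$. Scalar operators act on vector fields through their Cartesian components. We use the standard calculus of $h$-pseudodifferential operators ($h$-$\Psi$DOs), as in \cite{Z}.

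The points outside $\Omega$ have the form $x+y\nu(x)$, $x\in\Gamma$, $y\ge0$. Let $K=d\nu>0$ be the shape operator, $J=\det(I+yK)$ and $G=(I+yK)^{-2}$. Then
$$P:=-h^2\Delta-z^2=-h^2J^{-1}\left(\partial_yJ\partial_y+\dv_\Gamma\,JG\nabla_\Gamma\right)-z^2.$$
The coefficients are holomorphic in $\re y>0$, and we consider $P$ on the ray $y=\vartheta t$, $t\ge0$. The symbol $\partial_\nu$ still means $\partial_y$ at $y=0$. Let ${\cal S}$ be the space of smooth functions of $(x,t)\in\Gamma\times[0,\infty)$ which decay rapidly with all derivatives, and let $\|\cdot\|$ be the norm of $L^2(dS\,dt)$. Set
$$(u,v)=\int_\Gamma\int_{\vartheta\R^+}u\cdot v\,J\,dy\,dS,\qquad[u,v]=\int_\Gamma(u\cdot\partial_\nu v-\partial_\nu u\cdot v)\,dS.$$
For $u,v\in{\cal S}$ we have Green's formula
$$(u,Pv)-(Pu,v)=h^2[u,v].\eqno{(2.1)}$$
The next lemma is known (cf. \cite{SZ}); we include a short proof.

\begin{lemma} Let $u\in C^\infty(\R^3\setminus\Omega)$ be an outgoing solution of $(\Delta+\lambda^2)u=0$. Then $u(x+y\nu(x))$ extends holomorphically to $\re y>0$. Its restriction to $y=\vartheta t$ belongs to ${\cal S}$, solves $Pu=0$, and has the same values of $u$ and $\partial_\nu u$ on $\Gamma$.
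\end{lemma}

{\it Proof.} For $x,x'\in\Gamma$ the square of $x+y\nu(x)-x'$ equals $(y+\alpha+i\beta)(y+\alpha-i\beta)$, where $\beta$ is real and $\alpha=\nu(x)\cdot(x-x')\ge0$ by convexity. Both factors have real part at least $\re y$, and the square root of their product is $y+\Oh(1)$. Hence the representation of $u$ by layer potentials provides the extension, and shows that it decays exponentially on the ray with all derivatives. It also shows that, for $|\arg y|\le5\pi/12$ and $|y|\le1$, each $x$-derivative of $u$ is $\Oh(|y|^{-n})$ for some $n$.

Subtract from this derivative its Taylor polynomial of degree $m$ at $y=0$. The difference is $\Oh(y^m)$ for $y>0$. By the two constants theorem in dyadic annular sectors, it is $\Oh(|y|^{cm-n})$ for $|\arg y|\le3\pi/8$, with $c>0$ independent of $m$. Since $m$ is arbitrary, Cauchy's inequalities give smoothness up to $t=0$, with the same Taylor series in $y$.
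\eproof

We consider the boundary conditions
$$(I-\Pi)u=0,\qquad\Pi\left(\partial_\nu u+({\rm tr}\,K)u\right)=0\quad\mbox{on}\quad\Gamma,\eqno{(2.2)}$$
where either $\Pi=0$ or $\Pi=\nu\otimes\nu$. The first choice is the Dirichlet condition. The second means $\nu\times u=0$ and $\dv\,u=0$ on $\Gamma$, so it is satisfied by the field outside a perfect conductor. The conditions (2.2) are preserved under multiplication by functions of $x\in\Gamma$, and $[u,v]=0$ if both $u$ and $v$ satisfy them.

A real function $\psi\in C^\infty(\Gamma)$ will be called admissible if
$$|\nabla_\Gamma\psi|\le\epsilon_0\delta^{-1},\qquad|\nabla_\Gamma^2\psi|\le\delta^{-3},$$
where $\epsilon_0>0$ is a small constant depending only on $\Gamma$.

\begin{prop} If $\psi$ is admissible and $u\in{\cal S}$ satisfies (2.2), then
$$\|e^\psi u\|\le C\delta^{-2}\|e^\psi Pu\|.\eqno{(2.3)}$$
\end{prop}

{\it Proof.} For small $h$ we have
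$$P_\psi:=e^\psi Pe^{-\psi}=\vartheta^{-2}\D_t^2+\D^*G\D-1+{\cal R},$$
$$|{\cal R}u|\le C\epsilon_0\delta^2\left(|u|+|\D_tu|+\langle t\rangle^{-1}|\D u|\right).\eqno{(2.4)}$$
Put $|||u|||=\|u\|+\|\D_tu\|+\|\langle t\rangle^{-1}\D u\|$. If $\varrho(t)$ and $\varrho'(t)$ are bounded, integration by parts gives
$$\int\varrho\,P_\psi u\cdot\overline u=\int\varrho\left(\vartheta^{-2}|\D_tu|^2+G\D u\cdot\overline{\D u}-|u|^2\right)+\Oh(\epsilon_0\delta^2)\|u\|\,|||u|||.$$
Indeed, by (2.2) the boundary term is $\Oh(h^2)\|u|_\Gamma\|_0^2=\Oh(h)\|u\|\,\|\D_tu\|$. The matrix $G$ is diagonal in a real orthonormal basis, with eigenvalues $(1+\vartheta t\kappa_j)^{-2}$. Their moduli are comparable to $\langle t\rangle^{-2}$, their arguments lie in $[-2\pi/3,0]$, and their imaginary parts are at most $-c\,t_1\langle t\rangle^{-2}$, where $t_1=t/(1+t)$.

Taking $\varrho=\vartheta$ and real parts, we get $|||u|||\le C\|u\|+C\|P_\psi u\|$. Next take $\varrho=1+i\alpha t_1$, with $\alpha>0$ small and fixed, and imaginary parts. This gives
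$$\|\D_tu\|^2+\|t_1^{1/2}u\|^2\le C\|P_\psi u\|\,\|u\|+C\epsilon_0\delta^2\|u\|^2.$$
By Poincar\'e's inequality on $0\le t\le2\delta^2$, the left-hand side is at least $c\delta^2\|u\|^2$. For small $\epsilon_0$ we obtain $\delta^2\|u\|\le C\|P_\psi u\|$, and it remains to replace $u$ by $e^\psi u$.
\eproof

The exterior DN map is defined by $Nf=\D_\nu u$, where $u$ is the outgoing solution with $u|_\Gamma=f$. Let $\rho(r)=\sqrt{1-r+i\delta^2}$, $r\ge0$, the root being taken in the first quadrant.

\begin{Theorem} Let $\psi$ be admissible. If $u\in{\cal S}$ and $u|_\Gamma=0$, then
$$\|e^\psi\D_\nu u\|_{-1/2}\le C\delta^{-2}\|e^\psi Pu\|.\eqno{(2.5)}$$
Moreover, for all $f\in C^\infty(\Gamma)$,
$$\left\|e^\psi Ne^{-\psi}f-\rho(R)f\right\|_{-1/2}\le C\delta\|f\|_{1/2}.\eqno{(2.6)}$$
\end{Theorem}

{\it Proof.} Set ${\cal E}f=\exp(iy\rho(R)/h)f\in{\cal S}$. Since $\im(\vartheta\rho)\ge|\rho|/2\ge c\delta(1+r)^{1/2}$, the spectral theorem gives
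$$\|t^j(1+R)^{s/2}{\cal E}f\|\le C_j\delta^{2j+1}\|f\|_{s-j-1/2}.$$
We also have $P_{\pm\psi}{\cal E}f=(\D^*(G-I)\D+i\delta^2+{\cal R}){\cal E}f$, with ${\cal R}$ as in (2.4), and $|G-I|+|\nabla_\Gamma G|\le Ct$. Therefore
$$\|\langle t\rangle^2{\cal E}f\|\le C\delta\|f\|_{1/2},\qquad\|\langle t\rangle^2P_{\pm\psi}{\cal E}f\|\le C\delta^3\|f\|_{1/2}.\eqno{(2.7)}$$
Apply (2.1) to $u$ and $e^\psi{\cal E}f$. As $|J|\le C\langle t\rangle^2$, (2.3) and (2.7) yield
$$h\left|\int_\Gamma e^\psi\D_\nu u\cdot f\,dS\right|\le C\left(\delta\|e^\psi Pu\|+\delta^3\|e^\psi u\|\right)\|f\|_{1/2}\le C\delta\|e^\psi Pu\|\,\|f\|_{1/2},$$
which proves (2.5). Now let $v$ be the outgoing solution with $v|_\Gamma=e^{-\psi}f$. By Lemma 2.1 we may apply (2.5) to $u=v-e^{-\psi}{\cal E}f$, and (2.6) follows from (2.7).
\eproof

We also recall the standard description of $N$ in the elliptic region. If a symbol $\zeta(x,\xi)$ of order zero vanishes near $\{|\xi|\le1\}$, then
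$$N\Op(\zeta)\ \mbox{ and }\ \Op(\zeta)N\ \mbox{ are $h$-$\Psi$DOs microsupported in }{\rm supp}\,\zeta,\eqno{(2.8)}$$
with principal symbol $i\zeta\sqrt{|\xi|^2-1}$. Indeed, the usual elliptic parametrix solves the Helmholtz equation up to $\Oh(h^\infty)$ and is supported near $\Gamma$, the cut-off Dirichlet resolvent outside a convex body is polynomially bounded in $\im\lambda\ge0$, and $N$ equals its transpose. The same statement holds for
$$\widetilde N=e^{\gamma\phi}Ne^{-\gamma\phi},\qquad\phi=x\cdot\omega|_\Gamma.$$
This is because $e^{\pm\gamma\phi}$ is polynomially bounded and each differentiation costs only a factor $\gamma$, so the conjugation preserves microsupports and changes symbols by $\Oh(h\gamma)$.

\section{Some properties of the model equation}

In this section $X\in\R$, $Y=\vartheta T$ with $T\ge0$, and
$$L=-\partial_Y^2-Y-i\partial_X-X^2.$$
Note that $Le^{iXY}=0$. Fix $\chi\in C^\infty(\R)$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Let ${\cal K}$ be the space of smooth functions $V$ such that each $T^l\partial_X^\alpha\partial_T^\beta V$ is bounded by $C\langle X\rangle^ne^{-\frac34\max(X,0)}$, with $C$ and $n$ depending on $l,\alpha,\beta$.

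\begin{lemma} For $j=0,1$ there is $V_j\in{\cal K}$ such that ${\cal U}_j=V_j+(1-\chi(X))e^{iXY}$ satisfies
$$L\,{\cal U}_j=0,\qquad\partial_Y^j\,{\cal U}_j|_{Y=0}=0,\eqno{(3.1)}$$
and $\|V_j(X,\cdot)\|_{L^2}\to0$ as $X\to-\infty$.
\end{lemma}

{\it Proof.} The equation means $LV_j=-i\chi'e^{iXY}$. The function
$$V^0=-(-1)^j\chi(-X)e^{-iXY}-(1-\chi(X)-\chi(-X))(iXY)^je^{-Y}$$
lies in ${\cal K}$, satisfies the boundary condition required of $V_j$, and tends to zero in $L^2(dT)$ as $X\to-\infty$. The error $H=-i\chi'e^{iXY}-LV^0\in{\cal K}$ vanishes for $X\ge2$. Since $Le^{-iXY}=-2Ye^{-iXY}$, it also tends to zero in $L^2(dT)$ as $X\to-\infty$.

Let ${\cal A}$ be the self-adjoint operator $-\partial_T^2+T$ on $\R^+$, with the Dirichlet condition if $j=0$ and the Neumann condition if $j=1$. Its eigenvalues are the moduli of the zeros of $\Ai^{(j)}$, so ${\cal A}\ge1$. As $-\partial_Y^2-Y=\vartheta^{-2}{\cal A}$, the function
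$$V^1(X)=ie^{iX^3/3}\int_0^\infty\exp\left(-se^{-i\pi/6}{\cal A}\right)e^{-i(X-s)^3/3}H(X-s)\,ds$$
solves $LV^1=H$ with the homogeneous boundary condition. The semigroup has norm at most $e^{-\sqrt3s/2}$. Hence $V^1(X)\to0$ in $L^2(dT)$ as $X\to-\infty$, and the $L^2(dT)$ norms of all $\partial_X^\alpha V^1$ obey bounds of the required form. Powers of $T$ are gained inductively from the equation and the inequality $\|T^{l+1}u\|_{L^2}\le C_l\|\langle T\rangle^l{\cal A}u\|_{L^2}$. The equation then controls the $T$-derivatives. Thus $V_j=V^0+V^1$ has all the stated properties.
\eproof

The following quantities will appear in the forward amplitude:
$$\Psi_j(X)=(\partial_Y+iX)\,{\cal U}_j|_{Y=0},\qquad\Phi_j(X)=\int_{\vartheta\R^+}V_je^{-iXY}dY\quad(X<0),$$
$$\mu_j=\int_\R\Big(2iX(\chi(X)-1_{X>0})-(1-\chi(-X))(\partial_Y+iX)V_j|_{Y=0}-i\chi'(-X)\Phi_j\Big)dX.$$

\begin{lemma} We have
$$\mu_j=2^{1/3}i\vartheta c_j,\qquad\int_\R\Psi_0(X)\Psi_0(-X)\,dX=-i.\eqno{(3.2)}$$
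\end{lemma}

{\it Proof.} For $X<0$ we have $LV_j=0$, and two integrations by parts give $i\Phi_j'=(\partial_Y+iX)V_j|_{Y=0}$. By Lemma 3.1, $\Phi_j\to0$ as $X\to-\infty$. Integrating by parts in the last term of $\mu_j$, we find that $\mu_j$ is the convergent improper integral of $2iX1_{X<0}-\Psi_j$. By Abel's theorem,
$$\mu_j=-\lim_{\eta\downarrow0}\left(2i\eta^{-2}+\int_\R e^{\eta X}\Psi_j\,dX\right).\eqno{(3.3)}$$

Put $A_\pm(\tau)=\Ai(\vartheta^{\pm2}\tau)$. We use the identities (see \cite{O})
$$\Ai=-\vartheta^2A_+-\vartheta^{-2}A_-,\qquad A_+=\frac\vartheta2(\Ai-i\Bi),\qquad\Ai\,A_+'-\Ai'A_+=W,\eqno{(3.4)}$$
where $W=e^{-i\pi/6}/2\pi$, so that $2\pi W\vartheta^2=i$. For tempered $f$ write $\widehat f(\tau)=\frac1{2\pi}\int e^{-iX\tau-iX^3/3}f(X)\,dX$. The transforms of $1$ and $iX$ are $\Ai$ and $-\Ai'$.

The function $v={\cal U}_j-e^{iXY}=V_j-\chi e^{iXY}$ is tempered in $X$ and rapidly decreasing in $T$, and $(-\partial_Y^2-Y+\tau)\widehat v=0$. The function $A_+(\tau-Y)=\Ai(\vartheta^2\tau+T)$ is another decreasing solution of this equation, so $A_+\partial_Y\widehat v+A_+'\widehat v=0$ at $Y=0$. By (3.1) and (3.4), the function $f_j=\partial_Y^{1-j}{\cal U}_j|_{Y=0}$ therefore has the transform $W/A_+^{(j)}$. For $0<\eta\le1/2$ the product $e^{\eta X}f_j$ is a Schwartz function, and by analytic continuation its transform is $W/A_+^{(j)}(\tau+i\eta)$. Since $\Psi_j=(iX)^jf_j$, we obtain
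$$\int_\R\Psi_0(X)\Psi_0(-X)\,dX=2\pi W^2\int_{\R+i/2}\frac{d\tau}{A_+(\tau)^2},\eqno{(3.5)}$$
$$\int_\R e^{\eta X}\Psi_j\,dX=2\pi W\int_\R\frac{\Ai^{(j)}(\tau)}{A_+^{(j)}(\tau+i\eta)}\,d\tau.\eqno{(3.6)}$$

The asymptotics of the Airy function give, for large $|s|$ with $|\arg s|\le\pi/2$,
$$\frac d{ds}\log A_\pm^{(j)}(-s)=\pm is^{1/2}+\Oh(|s|^{-1}).\eqno{(3.7)}$$
Hence $\Ai/A_+$ tends to $-\vartheta^2$ at the left end of the line $\R+i/2$, and it tends to $0$ at the right end. Its derivative is $-W/A_+^2$, so (3.5) equals $-2\pi W\vartheta^2=-i$.

On the negative half-axis in (3.6) we split $\Ai^{(j)}$ according to (3.4). By (3.7),
$$\int_0^\infty\frac{A_+^{(j)}(-s)\,ds}{A_+^{(j)}(-s+i\eta)}=\int_0^\infty e^{-\eta\sqrt s}\left(1+\Oh\left(\eta^2\langle s\rangle^{-1/2}+\eta\langle s\rangle^{-1}\right)\right)ds=2\eta^{-2}+o(1).$$
This part contributes $-2i\eta^{-2}+o(1)$ to (3.6). In the part containing $A_-^{(j)}$ we rotate the negative half-axis to $\vartheta^2\R^+$. This is allowed by (3.7), because the zeros of $A_+^{(j)}$ lie on $\vartheta\R^+$. We then let $\eta\to0$ and substitute $\tau=\vartheta^2s$. Adding the integral over the positive half-axis, we get from (3.3)
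$$\mu_j=-2\pi W\int_0^\infty\left(\frac{\Ai^{(j)}(s)}{A_-^{(j)}(s)}+\frac{\Ai^{(j)}(s)}{A_+^{(j)}(s)}\right)ds.$$
The two fractions are complex conjugate, and by (3.4) the integral equals $2^{1/3}c_j$. Finally, $-2\pi W=i\vartheta$.
\eproof

\section{Parametrix construction for impenetrable bodies}

Let $e^\pm$ be the plane waves $\exp(\pm i\lambda x\cdot\omega)$. Let $u^\pm$ be the total field produced by $pe^\pm$, under the Dirichlet condition if $\Pi=0$ and by a perfect conductor if $\Pi=\nu\otimes\nu$. In both cases $u^\pm$ solves the Helmholtz equation and satisfies (2.2), and $u^\pm-pe^\pm$ is outgoing. By Green's representation of the far field, the forward amplitude is
$$F_\Pi=F_\Pi(\omega)=[u^+-pe^+,pe^-].$$
The bracket of two outgoing solutions vanishes, and $[e^+,e^-]=0$. So $[u^+,u^-]=0$ gives the reciprocity relation
$$F_\Pi(\omega)=F_\Pi(-\omega).\eqno{(4.1)}$$

\begin{Theorem} We have
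$$F_\Pi=2i\lambda|\Theta|+2i\vartheta k^{1/3}\int_\Sigma\left(c_0|(I-\Pi)p|^2+c_1|\Pi p|^2\right)\kappa^{-1/3}dl+\Oh(\delta).$$
\end{Theorem}

Taking $\gamma=0$, $\Pi=\nu\otimes\nu$ and imaginary parts, we obtain Theorem 1.2.

\medskip
{\it Proof.} On $\Gamma$ put $Z=\nu\cdot\omega$. Then $\nabla_\Gamma\phi=\omega-Z\nu$ and $\nabla_\Gamma Z=K\nabla_\Gamma\phi$. The smooth positive function $a=(2K\nabla_\Gamma\phi\cdot\nabla_\Gamma\phi+Z^2)^{1/3}$ satisfies $a^3=2\kappa$ on $\Sigma$. We introduce the stretched variables
$$X=\frac{Z}{\delta a},\qquad Y=\frac{ay}{\delta^2},\qquad\mbox{so that}\quad e^\pm=e^{\pm i\lambda\phi}e^{\pm izXY}.$$
Along $\Sigma$ the vector $\omega$ is tangent to $\Gamma$, and its component normal to $\Sigma$ is $\kappa/|\nabla_\Gamma Z|$. This is also the ratio of $dl$ to the arc length of $\Sigma$; in other words, $dl=\kappa\,\delta_0(Z)\,dS$. Suppose that ${\cal I}(x,X,\delta)$ is smooth in $(x,\delta)$ and that all its derivatives in these variables decay rapidly in $X$. Using $Z/a=\delta X$ as a coordinate near $\Sigma$ and Taylor's formula, we get, for $\delta$ of either sign,
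$$\int_\Gamma{\cal I}\,dS=|\delta|\left({\cal I}_0+\delta{\cal I}_1+\Oh(\delta^2)\right),\qquad{\cal I}_0=2\int_\Sigma\int_\R a^{-2}{\cal I}(x,X,0)\,dX\,dl,\eqno{(4.2)}$$
with ${\cal I}_1$ independent of $\delta$.

We have
$$G\nabla_\Gamma\phi\cdot\nabla_\Gamma\phi-1=-Z^2-a^3y+\Oh(yZ)+\Oh(y^2),$$
$$2G\nabla_\Gamma\phi\cdot\nabla_\Gamma(Z/a)=a^2+\Oh(Z)+\Oh(y).$$
Therefore, on functions of $(x,X,Y)$,
$$e^{-i\lambda\phi}Pe^{i\lambda\phi}=\delta^2\left(a^2L+\delta L_1+(z-1)L_2\right).\eqno{(4.3)}$$
Here $L_1$ and $L_2$ are differential operators of order at most two in $(x,X,Y)$. Their coefficients are polynomials in $X,Y,\delta,z$ whose own coefficients are functions of $(x,y)$ bounded with all derivatives.

Set $\chi_\pm=\chi(\pm X)$. The function $\chi_\pm e^\pm$ decays on the ray $y=\vartheta t$. By Lemma 2.1,
$$v^\pm:=u^\pm-(1-\chi_\pm)pe^\pm\in{\cal S},\qquad Pv^\pm=f^\pm:=P(\chi_\pm pe^\pm).$$
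Since $Pe^\pm=0$, the function $f^\pm$ is supported in $1\le\pm X\le2$, and (4.3) gives
$$f^\pm=\delta^2e^{\pm i\lambda\phi}\left(-ia^2\chi'(\pm X)e^{\pm iXY}+\Oh(\delta e^{-T/2})\right)p.\eqno{(4.4)}$$
We approximate $v^+$ by
$$\widetilde v^+=e^{i\lambda\phi}\left(V_0(X,Y)(I-\Pi)p+\left(V_1(X,Y)+\beta Ye^{-Y}\right)\Pi p\right),$$
$$\beta=-i(z-1)X(1-\chi(X))-\delta^2a^{-1}({\rm tr}\,K)\,{\cal U}_1(X,0).$$
The function $\widetilde v^-$ is defined in the same way with $-\omega$ in place of $\omega$. By (3.1) and the choice of $\beta$, the sum $\widetilde v^\pm+(1-\chi_\pm)pe^\pm$ satisfies (2.2) exactly. Hence so does $d^\pm=v^\pm-\widetilde v^\pm$. By (3.1), (4.3) and (4.4), the leading terms cancel in $q^\pm:=Pd^\pm=f^\pm-P\widetilde v^\pm$. Thus, for some $n_0$ independent of $C_*$,
$$|e^{\pm\gamma\phi}q^\pm|\le C\delta^3\langle X\rangle^{n_0}e^{-\frac34\max(\pm X,0)}\langle T\rangle^{-3}.$$

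Increasing $n_0$, we may suppose that $\Psi_0$, $\Psi_0'$ and $\Psi_0''$ are $\Oh(\langle X\rangle^{n_0})$ and that $n_0\ge1$. Put $n=n_0+3$ and
$$w=\left(X/\ell+\sqrt{1+X^2/\ell^2}\right)^n,\qquad\psi=\log w+\gamma\phi.\eqno{(4.5)}$$
If the constant $\ell$ is large, then $\pm\psi$ is admissible. Note that $w(-X)=w(X)^{-1}$ and $w^{\pm1}\le C\delta^{-n}$. Since $\int_\Gamma\langle X\rangle^{-2}dS\le C\delta$ and $dt=\delta^2dT/a$, we obtain, using (2.3),
$$\|\langle t\rangle^2e^{\pm\psi}q^\pm\|\le C\delta^{9/2},\qquad\|e^{\pm\psi}d^\pm\|\le C\delta^{5/2}.\eqno{(4.6)}$$

We now express $F_\Pi$ through $\widetilde v^\pm$, up to an error which is quadratic in $q^\pm$. By definition,
$$F_\Pi=2i\lambda\int_\Gamma\chi_+Z\,dS+[v^+,pe^-],\qquad\mbox{and}\qquad\int_{Z>0}Z\,dS=|\Theta|.$$
The supports of $f^+$ and $\chi_-$ are disjoint, so (2.1) gives $h^2[v^+,\chi_-pe^-]=(v^+,f^-)$. By (2.2) and (2.1),
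$$h^2[d^+,(1-\chi_-)pe^-]=-h^2[d^+,\widetilde v^-]=(q^+,\widetilde v^-)-(d^+,f^--q^-).$$
Adding these identities we get
$$F_\Pi=2i\lambda|\Theta|+{\cal J}+h^{-2}(d^+,q^-),\eqno{(4.7)}$$
where
$${\cal J}=2i\lambda\int_\Gamma(\chi_+-1_{X>0})Z\,dS+[\widetilde v^+,(1-\chi_-)pe^-]+h^{-2}(\widetilde v^+,f^-)+h^{-2}(q^+,\widetilde v^-).$$
By (4.6), the last term in (4.7) is $\Oh(\delta)$.

The quantity ${\cal J}$ is explicit, and the factors $e^{\pm i\lambda\phi}$ cancel in it. After integration in $Y$ it takes the form $\delta^{-2}\int_\Gamma{\cal I}\,dS$, with ${\cal I}$ as in (4.2) and depending smoothly on $z$. Setting $z=1$ therefore changes ${\cal J}$ by $\Oh(\delta^{-1}|z-1|)=\Oh(\delta)$. Denote the result by ${\cal J}(\delta,\omega)$. The formulas defining it make sense also for $\delta<0$, with $h=\delta^3=1/\lambda$, and (4.2) gives
$${\cal J}(\delta,\omega)=|\delta|^{-1}\left({\cal J}_0(\omega)+\delta{\cal J}_1(\omega)+\Oh(\delta^2)\right).$$
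The substitution $(\delta,\omega)\to(-\delta,-\omega)$ changes none of $a$, $X$, $Y$, $\lambda\phi$, $\lambda Z$, $\beta$ and $P$, so it preserves ${\cal J}$. Hence ${\cal J}_0$ is even in $\omega$ and ${\cal J}_1$ is odd. On the other hand, (4.1) and (4.7) show that ${\cal J}_1$ is even. Thus ${\cal J}_1=0$.

The fourth term of ${\cal J}$ does not contribute to ${\cal J}_0$. In the other three we use $\lambda Z=a\delta^{-2}X$, $\partial_y=a\delta^{-2}\partial_Y$ and (4.4). They give the three terms in the definition of $\mu_j$, and by (4.2)
$${\cal J}_0=2\int_\Sigma a^{-1}\left(\mu_0|(I-\Pi)p|^2+\mu_1|\Pi p|^2\right)dl.$$
The theorem now follows from (3.2), since $a=(2\kappa)^{1/3}$ on $\Sigma$.
\eproof

For $\Pi=0$ we have $u^\pm=pu_0^\pm$ with scalar $u_0^\pm$, and we write $F_0$ for $F_\Pi$. Set
$$g^\pm=e^{\pm\gamma\phi}\D_\nu u_0^\pm,\qquad g_0^\pm=-i\delta a\Psi_0(\pm X)e^{\pm ik\phi}.$$

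\begin{prop} With $w$ as in (4.5), we have
$$\|w^{\pm1}g_0^\pm\|_0\le C\delta^{3/2},\qquad\|w^{\pm1}(g^\pm-g_0^\pm)\|_{-1/2}\le C\delta^{5/2}.\eqno{(4.8)}$$
Moreover, $\Op(\zeta)g^\pm=\Oh(h^\infty)$ for every $\zeta$ as in (2.8).
\end{prop}

{\it Proof.} It suffices to consider the upper sign. The first bound follows from the choice of $n$. The definition of $\widetilde v^+$ gives
$$(g^+-g_0^+)p=e^{\gamma\phi}\D_\nu d^++\delta(z-1)aX(1-\chi_+)e^{ik\phi}p,$$
so the second bound follows from (2.5) and (4.6). Finally, $g^+=(zZ-\widetilde N)e^{ik\phi}$ and $|\nabla_\Gamma\phi|\le1$, so the last assertion follows from (2.8).
\eproof

\section{Reduction of the transmission problem to the boundary}

We return to (1.1). We take $\gamma=0$ under (1.2) and $\gamma=C_*\log k$ under (1.3), and we put
$$\widetilde E=e^{\gamma x\cdot\omega}E,\qquad S(\lambda)=\frac{F(\lambda)}{i\lambda}=-i\lambda\int_\Omega(\varepsilon-1)E\cdot p\,e^-dx.\eqno{(5.1)}$$
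The last identity comes from the Lippmann--Schwinger equation
$$E=pe^++(\lambda^2+\nabla\dv){\cal V},\qquad{\cal V}=\frac{e^{i\lambda|x|}}{4\pi|x|}*\left((\varepsilon-1)E\right).$$

\begin{lemma} We have $\|\widetilde E\|_{L^2(\Omega)}\le Ck$, and $\|E\|_{H^2(\Omega)}$ is bounded by a power of $k$. Under (1.3) we also have, for all $\lambda$ with $\im\lambda>0$,
$$\re S(\lambda)\ge0,\qquad|S(\lambda)|\le C|\lambda|^2/\im\lambda.\eqno{(5.2)}$$
\end{lemma}

{\it Proof.} Under (1.3) we allow, for the moment, any $\lambda$ with $\gamma=\im\lambda>0$. The fields $E'=E-pe^+$ and $H'=(i\lambda)^{-1}\curl E'$ satisfy
$$\dv\,\re(E'\times\overline{H'})+\gamma(|E'|^2+|H'|^2)=\re\left(i\lambda(\varepsilon-1)E\cdot\overline{E'}\right).$$
If $\gamma>0$, multiply by $e^{2\gamma'x\cdot\omega}$ with $0<\gamma'<\gamma$ and integrate over $\R^3$. The integral of the left-hand side is non-negative, and we let $\gamma'\to\gamma$. If $\gamma=0$, we use that the outgoing flux at infinity is non-negative. In both cases we find
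$$\int_\Omega\im(\lambda(\varepsilon-1))\,|\widetilde E|^2dx\le\re S(\lambda)\le|S(\lambda)|\le C|\lambda|\,\|\widetilde E\|_{L^2(\Omega)}.$$
The coefficient on the left is at least $ck$ under (1.2) and at least $c\gamma$ under (1.3). This proves the $L^2$ bound and (5.2).

For our choice of $\gamma$ it follows that ${\cal V}$ and $E_0=pe^++\lambda^2{\cal V}$ are polynomially bounded in $H^2_{loc}$. The function $v=\dv\,{\cal V}$ solves $\dv(\varepsilon\nabla v)=-\dv(\varepsilon E_0)$. The values of $\varepsilon$ lie in a compact subset of an open half-plane bounded by a line through the origin, so this transmission problem is strongly elliptic. By elliptic regularity, $v$ is polynomially bounded in $H^3(\Omega)$.
\eproof

Fix $1<r_1<r_2$, with $r_2<\min_{\overline\Omega}\varepsilon$ under (1.3). For $|\xi|^2\le r_2$ put $\rho_1=\sqrt{\varepsilon-|\xi|^2}$, $\re\rho_1>0$. We call a function $f$ on $\Gamma$ negligible in an open set $O\subset T^*\Gamma$ if
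$$\|\Op(\zeta)f\|_0=\Oh(h^{n+1})\quad\mbox{for all}\quad\zeta\in C_0^\infty(O),$$
where $n$ is the exponent in (4.5). Let $s$ denote the distance to $\Gamma$ inside $\Omega$.

\begin{lemma} If $C_*$ is large enough, there is a matrix $h$-$\Psi$DO $\Lambda$ on $\Gamma$, with symbol $\rho_1I+\Oh(h\log k)$ for $|\xi|^2\le r_2$, such that $(\D_s\widetilde E-\Lambda\widetilde E)|_{s=0}$ is negligible in $\{|\xi|^2<r_1\}$.
\end{lemma}

{\it Proof.} In $\Omega$ we have $\dv(\varepsilon E)=0$, and hence $\Delta E+\nabla(\varepsilon^{-1}\nabla\varepsilon\cdot E)+\lambda^2\varepsilon E=0$. So $Q\widetilde E=0$ for a semi-classical system $Q$ with symbol
$$\left(|\Xi|^2-\varepsilon-2ih\gamma(\varepsilon-\omega\cdot\Xi)\right)I+\Oh(h\langle\Xi\rangle).$$
We work in a thin collar $0\le s\le s_0$ and write $\Xi=(\eta,\xi)$, with $\eta$ dual to $s$. For $|\xi|^2\le r_2$ the roots $\eta=\pm\rho_1$ of the principal symbol are distinct. Solving for the symbols term by term, we can thus factor
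$$Q=(\D_s-\Lambda_-)(\D_s-\Lambda_+)$$
modulo tangential operators which are $\Oh(h^\infty)$ microlocally in this region. The symbols of $\Lambda_\pm$ there are
$$\pm\left(\rho_1+ih\gamma\,\frac{\varepsilon-\omega\cdot\Xi_\pm}{\rho_1}\right)I+\Oh(h),\qquad\Xi_\pm=(\pm\rho_1,\xi).\eqno{(5.3)}$$
Put $\Lambda=\Lambda_+|_{s=0}$ and $v=(\D_s-\Lambda_+)\widetilde E$. By Lemma 5.1, $(\D_s-\Lambda_-)v=\Oh(h^\infty)$ microlocally in $|\xi|^2<r_2$.

Assume (1.2). Then $\im\rho_1\ge c>0$. Let $B$ and $B'$ be tangential cut-offs supported in $\{s<s_0,\ |\xi|^2<r_2\}$, with $B'=1$ near the support of $B$. The energy identity for $Bv$ and G\aa rding's inequality give
$$h\|Bv|_{s=0}\|_0^2+\|Bv\|_{L^2}^2\le Ch^2\|B'v\|^2_{L^2}+\Oh(h^\infty).$$
Iterating, we get $Bv|_{s=0}=\Oh(h^\infty)$.

Assume now (1.3). Then $\rho_1$ is real and $|\Xi_\pm|=\sqrt\varepsilon$, so $\varepsilon-\omega\cdot\Xi_\pm\ge\varepsilon-\sqrt\varepsilon>0$. Let $\zeta\in C_0^\infty(\{|\xi|^2<r_1\})$. By solving transport equations along the Hamilton flow of $\rho_1$, we construct a bounded family $B(s)$ with
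$$B(0)=\Op(\zeta),\qquad(\D_s-\Lambda_-)B-B(\D_s-\Lambda_-)=\Oh(h^\infty).$$
The successive corrections are $\Oh((h\gamma)^j)$, because the term of order $h\gamma$ in (5.3) is scalar. If $s_0$ is small, $B(s)$ remains microsupported in $|\xi|^2<r_2$. By (5.3) and G\aa rding's inequality,
$$\frac d{ds}\|Bv\|_0^2\ge c\gamma\|Bv\|_0^2-\Oh(h^\infty),$$
where $c>0$ and $s_0$ do not depend on $C_*$. Interior elliptic regularity and Lemma 5.1 show that $v=\Oh(k)$ in $L^2$ over $s_0/2\le s\le s_0$. Consequently,
$$\|\Op(\zeta)v|_{s=0}\|_0^2\le Ck^2e^{-c\gamma s_0/2}+\Oh(h^\infty),$$
which is $\Oh(h^{2n+2})$ for large $C_*$.
\eproof

From now on $C_*$ is fixed. Let $E_+$ and $E_-$ denote the exterior and interior traces, and let the subscript $\top$ denote the tangential part. The quantities $E_\top$, $\varepsilon\,\nu\cdot E$ and $\curl E\times\nu$ are continuous across $\Gamma$. On either side of $\Gamma$,
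$$\curl E\times\nu=(\partial_\nu E)_\top-\nabla_\Gamma(\nu\cdot E)+KE_\top,$$
$$-\varepsilon^{-1}\nabla\varepsilon\cdot E=\dv\,E=\nu\cdot\partial_\nu E+\dv_\Gamma E_\top+({\rm tr}\,K)\,\nu\cdot E.$$
Therefore, with a smooth matrix $M_1(x)$ independent of $\lambda$,
$$E_-=(E_+)_\top+\varepsilon^{-1}(\nu\cdot E_+)\nu,$$
$$(\partial_\nu E)_+-(\partial_\nu E)_-=\nabla_\Gamma\left((1-\varepsilon^{-1})\nu\cdot E_+\right)+M_1E_+.\eqno{(5.4)}$$
Put $U=e^{\gamma\phi}E_+$. The difference $E-pu_0^+$ is outgoing and has trace $E_+$, so $e^{\gamma\phi}(\D_\nu E)_+=pg^++\widetilde NU$. Lemma 5.2 expresses $(\D_\nu E)_-$ through $E_-$. Inserting both into (5.4), we conclude that
$${\cal T}U+pg^+\ \mbox{ is negligible in }\{|\xi|^2<r_1\},\qquad{\cal T}=\widetilde N+M.\eqno{(5.5)}$$
Here $M$ is an $h$-$\Psi$DO with compactly supported symbol $\zeta_0m+\Oh(h\log k)$, where
$$m(x,\xi)v=\rho_1v_\top+\varepsilon^{-1}\rho_1(\nu\cdot v)\nu-(1-\varepsilon^{-1})(\nu\cdot v)\xi,\qquad v\in{\bf C}^3,\eqno{(5.6)}$$
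and $\zeta_0\in C_0^\infty(\{|\xi|^2<r_2\})$ is non-negative and equal to $1$ for $|\xi|^2\le r_1$.

Let $\rho_0=\sqrt{1-|\xi|^2}\in[0,\infty)\cup i[0,\infty)$. The matrix $\rho_0+\zeta_0m$ is triangular with respect to the normal and tangential components. Its diagonal entries are $\rho_0+\zeta_0\rho_1$ and $\rho_0+\zeta_0\rho_1/\varepsilon$. Both $\rho_1$ and $\varepsilon/\rho_1=\rho_1+|\xi|^2/\rho_1$ have positive real part, and $\rho_0\neq0$ where $\zeta_0=0$. Hence
$$\left|(\rho_0+\zeta_0m)^{-1}\right|\le C\langle\xi\rangle^{-1}\quad\mbox{on}\quad T^*\Gamma.\eqno{(5.7)}$$

\begin{lemma} Let $\zeta_1\in C_0^\infty(\{|\xi|^2<r_1\})$ be equal to $1$ near $\{|\xi|\le1\}$. Then $U_1=\Op(\zeta_1)U$ satisfies
$$\|w({\cal T}U_1+pg^+)\|_0\le C\delta^3.\eqno{(5.8)}$$
\end{lemma}

{\it Proof.} By Lemma 5.1, $\|U\|_1$ is polynomially bounded. In the region $1<|\xi|^2<r_1$ the operator ${\cal T}$ is an elliptic $h$-$\Psi$DO by (2.8) and (5.7), and $g^+=\Oh(h^\infty)$ by Proposition 4.2. So (5.5) shows that $U$ is negligible there. By (2.8), the commutator of ${\cal T}$ and $\Op(\zeta_1)$ is an $h$-$\Psi$DO microsupported in ${\rm supp}\,d\zeta_1$, which is a compact subset of this region. Applying $\Op(\zeta_1)$ to (5.5), we get $\|{\cal T}U_1+pg^+\|_0=\Oh(h^{n+1})$. It remains to use $w\le C\delta^{-n}$.
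\eproof

\section{Asymptotics of the extinction cross section}

We first invert ${\cal T}$ with the weight $w$. As in \cite{V}, the DN map is replaced near the glancing set by a smooth symbol, at the cost of an error of small norm.

\begin{prop} For $f\in C^\infty(\Gamma;{\bf C}^3)$ and small $h$ we have
$$\left\|w{\cal T}w^{-1}f-(\rho(R)+\Op(\zeta_0m))f\right\|_{-1/2}\le C\delta\|f\|_{1/2},\eqno{(6.1)}$$
$$\|wf\|_{1/2}\le C\|w{\cal T}f\|_{-1/2}.\eqno{(6.2)}$$
\end{prop}

{\it Proof.} Let $d=|x-x'|$. The kernel of $M$ is $\Oh(h^{-2}\langle d/h\rangle^{-\infty})$, while
$$|w(x)/w(x')-1|\le C(d/\delta)\langle d/\delta\rangle^{2n}.$$
By Schur's test, $wMw^{-1}-M=\Oh(\delta^2)$ on $L^2(\Gamma)$. Since $w\widetilde Nw^{-1}=e^\psi Ne^{-\psi}$, (6.1) follows from (2.6).

For $\delta^2\le\alpha\le1$, the operators $\rho(R)$ and $(1-R+i\alpha)^{1/2}$ differ by $\Oh(\alpha^{1/2})$ on $L^2(\Gamma)$. For fixed $\alpha$ the second one is an $h$-$\Psi$DO of order one, with principal symbol $\rho_0+\Oh(\alpha^{1/2})$. By (5.7), if $\alpha$ is small and $h\le h_0(\alpha)$, then $(1-R+i\alpha)^{1/2}+\Op(\zeta_0m)$ has an inverse from $H^{-1/2}$ to $H^{1/2}$ whose norm is bounded independently of $\alpha$. We fix $\alpha$ small enough to absorb the error $\Oh(\alpha^{1/2})$, and (6.2) follows from (6.1).
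\eproof

\begin{prop} The forward amplitude of (1.1) satisfies
$$F=F_0+2\int_\Sigma b\,dl+\Oh(\delta).$$
\end{prop}

{\it Proof.} The functions $E-pu_0^+$ and $u_0^--e^-$ are outgoing, and $u_0^\pm=0$ on $\Gamma$. Hence
$$F-F_0=[E-pu_0^+,pu_0^-]=\frac ih\int_\Gamma p\cdot U\,g^-dS=\frac ih\int_\Gamma p\cdot U_1\,g^-dS+\Oh(h^\infty),\eqno{(6.3)}$$
where the last step uses Proposition 4.2.

The matrix $m_0(x)=m(x,\nabla_\Gamma\phi(x))$ is smooth and invertible on $\Gamma$. We will compare $U_1$ with $U_0=-g_0^+m_0^{-1}p$. By the choice of $w$, we have $wU_0=e^{i\phi/h}B$ with
$$|\nabla_\Gamma^jB|\le C\delta^{1-j}\langle X\rangle^{-3},\qquad j=0,1,2.$$
In particular, $\|wU_0\|_{1/2}\le C\delta^{3/2}$. Since $1-|\nabla_\Gamma\phi|^2=\delta^2a^2X^2$, differentiation gives
$$\|(1-R)wU_0\|_0+\|(\D-\nabla_\Gamma\phi)wU_0\|_0\le C\delta^{7/2}.$$
The bound on the first term implies
$$\|\rho(R)wU_0\|_0^2\le\|(1-R+i\delta^2)wU_0\|_0\|wU_0\|_0\le C\delta^5.$$
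The symbol $\zeta_0m-m_0$ vanishes at $\xi=\nabla_\Gamma\phi$, so it can be divided by $\xi-\nabla_\Gamma\phi$. The bound on the second term therefore implies $\|(\Op(\zeta_0m)-m_0)wU_0\|_0\le C\delta^{7/2}$. Together with (6.1) and (4.8), these estimates give
$$\|w({\cal T}U_0+pg^+)\|_{-1/2}\le C\delta^{5/2}.$$
By (5.8) and (6.2), it follows that $\|w(U_1-U_0)\|_{1/2}\le C\delta^{5/2}$.

We now use (4.8) with the lower sign, and then (4.2) and (3.2):
$$\int_\Gamma p\cdot U_1\,g^-dS=\int_\Gamma p\cdot U_0\,g_0^-\,dS+\Oh(\delta^4)$$
$$=\delta^2\int_\Gamma(p\cdot m_0^{-1}p)\,a^2\Psi_0(X)\Psi_0(-X)\,dS+\Oh(\delta^4)=-2ih\int_\Sigma p\cdot m_0^{-1}p\,dl+\Oh(\delta^4).$$
On $\Sigma$ we have $\nabla_\Gamma\phi=\omega$ and $\rho_1=\sqrt{\varepsilon-1}$, so (5.6) gives
$$m_0^{-1}p=(\varepsilon-1)^{-1/2}\left(p_\top+\varepsilon(p\cdot\nu)\nu\right)+(p\cdot\nu)\,\omega.$$
Since $p\cdot\omega=0$, we get $p\cdot m_0^{-1}p=b$. The proposition follows from (6.3).
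\eproof

{\it Proof of Theorem 1.1.} We have $(-i\lambda)^{-2/3}=\vartheta k^{-2/3}+\Oh(\gamma k^{-5/3})$. Hence Theorem 4.1 and Proposition 6.2 give
$$S(\lambda)=2|\Theta|+2c_0(-i\lambda)^{-2/3}\int_\Sigma\kappa^{-1/3}dl+\frac2{i\lambda}\int_\Sigma b\,dl+\Oh(|\lambda|^{-4/3}).\eqno{(6.4)}$$
All the estimates leading to (6.4) are uniform in $\omega$ and $p$. Under (1.2) we have $\lambda=k$ and $\sigma(k)=\re S(k)$, so (6.4) implies (1.4).

Assume (1.3). Then $S$ is holomorphic in $\im\lambda>0$, continuous up to $\R\setminus\{0\}$, and $S(-\overline\lambda)=\overline{S(\lambda)}$. As $b$ is real, the explicit terms of (6.4) have the same symmetry. So (6.4) holds on the whole boundary of the region
$$\im\lambda\ge C_*\log\max(|\re\lambda|,2).$$
The remainder in (6.4), multiplied by $(-i\lambda)^{4/3}$, is holomorphic in this region and polynomially bounded by (5.2). By the Phragm\'en--Lindel\"of principle, (6.4) holds throughout the region.

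The harmonic function $\re S$ is non-negative by (5.2), and its boundary values away from the origin are $\sigma(|k|)$. Herglotz's theorem gives
$$\re S(k+i\gamma)=\sigma_\gamma(k)+\alpha_1\gamma+\frac{\alpha_2\gamma}{k^2+\gamma^2},\qquad\gamma>0,$$
with constants $\alpha_1,\alpha_2\ge0$. As $\gamma\to\infty$, $S(i\gamma)$ is bounded by (6.4), so $\alpha_1=0$. As $\gamma\to0$, $S(i\gamma)=\Oh(\gamma)$ by (5.2), so $\alpha_2=0$. Thus $\sigma_\gamma(k)=\re S(k+i\gamma)$. For $C_*\log k\le\gamma\le k^{1/3}$ we have $\gamma k^{-5/3}\le k^{-4/3}$, and the real part of (6.4) is the right-hand side of (1.4).
\eproof

\end{document}
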